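\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BN}{\mathcal{BN}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of Russell's theorem on the Bar-Natan skein module of the solid torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Russell's theorem that the Bar-Natan skein module of the solid torus with $2n$ longitudes on its boundary is isomorphic to the integral homology of the $(n,n)$ Springer variety. Both groups are shown to be the group of functionals on $\Z[x_1,\ldots,x_{2n}]/(x_1^2,\ldots,x_{2n}^2)$ that vanish on the multiples of one linear form. Russell's presentation of the skein module and her comultiplication formula follow as corollaries.
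\end{abstract}
\maketitle

\section{Introduction}

In \cite{R}, Russell identifies the Bar-Natan skein module of the solid torus, with $2n$ longitudes as boundary curves, with the total homology of the $(n,n)$ Springer variety. She first finds all relations among incompressible surfaces, using a theorem of Kaiser \cite{Ka} and an analysis of sequences of compressions. She then matches these relations with an exact sequence of Khovanov for a union $\widetilde S$ of products of spheres. Finally she applies Khovanov's theorem \cite{Kh} that $\widetilde S$ has the cohomology of the Springer variety, which rests on the presentation of De Concini and Procesi \cite{DP}.

Later work gives other ways through some of these steps. In \cite{RT} and \cite{W}, Russell--Tymoczko and Wehrli show that $\widetilde S$ is homeomorphic to the Springer variety, and \cite{RT} gives a homology basis of standard dotted matchings. In \cite{NW}, Necheles and Wehrli prove an odd version of Russell's presentation by methods that also apply in the even case. One of their arguments shows that a TQFT is faithful on dotted diagrams. The even form of that TQFT is the polynomial representation of \cite{HRW}.

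Our purpose is to prove Russell's theorem over $\Z$, with its gradings, directly from the definitions. We map the skein module and the homology into the same free abelian group. Each map is a split injection, each image has rank $\binom{2n}{n}$, and both images lie in a subgroup $K$ of that same rank. The images are therefore equal. This comparison is what we add to the earlier work. It removes the need for $\widetilde S$, for the irreducible components of the Springer variety and their intersections, and for any presentation of its cohomology or of the skein module. The outside results we use are all in textbooks: Alexander's theorem, the loop theorem, the representation theory of $\mathfrak{sl}_2$, the projective bundle formula, and the homology of a variety paved by affine spaces.

The two embeddings are built from known ideas. On the skein side, the local relations come from \cite{R}, the standard matchings and their straightening from \cite{RT}, and the use of a TQFT to detect them from \cite{NW,HRW}. A leading term argument like ours appears in \cite[Lemma 56]{SW}, and cutting along a meridian disk underlies the trace descriptions in \cite{BPW,He}. On the geometric side, the ambient variety is that of Cautis and Kamnitzer \cite{CK}, and pavings of Springer varieties go back to Spaltenstein \cite{Sp}. Griffin, Levinson and Woo \cite{GLW} use compatible pavings inside a tower of projective bundles in much greater generality. We prove everything that we take from these papers.

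Section \ref{prelim} recalls the skein module and crossingless matchings and defines $K$. Section \ref{skein} identifies the skein module with $K$. Section \ref{space} places the Springer variety in a tower of projective lines. Section \ref{isom} completes the proof. Section \ref{alg} derives the two corollaries.

\section{Preliminaries}\label{prelim}

Throughout, $n\geq 1$, and homology and cohomology have integer coefficients.

\subsection{The skein module}

Write the solid torus as $V=S^1\times D$, where $D$ is a disk. Choose nodes $1,\ldots,2n$ in order along $\partial D$, and let $c_{2n}=S^1\times\{1,\ldots,2n\}$. A \emph{marked surface} is a compact orientable surface with finitely many dots, each free to move in its component.

\begin{definition}[\cite{BN,AF}]
The skein module $\BN_n=\BN(V,c_{2n},\Z)$ is the abelian group generated by the marked surfaces properly embedded in $V$ with boundary $c_{2n}$, up to isotopy rel boundary, subject to the following relations.
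\begin{itemize}
\item[(S)] A sphere bounding a ball that misses the rest of the surface may be erased, with a factor $0$ if it has no dot and $1$ if it has one dot.
\item[(TD)] A surface with two dots on one component is $0$.
\item[(NC)] Suppose an embedded disk meets $S$ exactly in its boundary circle. Then $S$ is the sum of two copies of the surface obtained by surgery along the disk, one with an extra dot on each of the two new disks.
\end{itemize}
A surface $S$ with $d$ dots has degree $2d-\chi(S)$. The relations are homogeneous.
\end{definition}

\subsection{Standard matchings}

A \emph{crossingless matching} is a set of $n$ disjoint arcs in $D$ joining the nodes in pairs. We picture the nodes on a line and write $(i,j)$ for an arc with endpoints $i<j$. The nodes between $i$ and $j$ are matched among themselves, so $i$ and $j$ have opposite parity. The arc $(j,k)$ is \emph{below} $(i,l)$ if $i<j<k<l$.

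\begin{definition}[\cite{RT}]
A \emph{marked matching} is a crossingless matching with at most one dot on each arc. It is \emph{standard} if no dotted arc is below another arc.
\end{definition}

Let $\ell(M)$ be the set of left endpoints of the undotted arcs of $M$.

\begin{lemma}\label{count}
A standard matching $M$ is determined by $\ell(M)$. There are $\binom{2n}{n}$ standard matchings.
\end{lemma}

\begin{proof}
Only undotted arcs lie below an arc of $M$. So we recover the undotted arcs by reading $\ell(M)$ from right to left and joining each node to the nearest unused node on its right. The dotted arcs are not nested, so they join the remaining nodes in consecutive pairs.

For the count we use the familiar bracketing bijection \cite{GK}. Take any word in $n$ opening and $n$ closing brackets. Repeatedly cancel an opening bracket followed immediately by a closing one, and join their positions by an undotted arc. What remains is $d$ closing brackets followed by $d$ opening brackets, for some $d$. Joining these positions in consecutive pairs by dotted arcs gives a standard matching. To invert this, write an opening and a closing bracket at the left and right ends of each undotted arc, and fill the other $2d$ positions with $d$ closing brackets followed by $d$ opening ones.
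\end{proof}

\subsection{The group $K$}

Let
$$R=\Z[x_1,\ldots,x_{2n}]/(x_1^2,\ldots,x_{2n}^2),\qquad e=\sum_{i=1}^{2n}(-1)^ix_i .$$
The monomials $x_U=\prod_{i\in U}x_i$, for $U\subseteq\{1,\ldots,2n\}$, form a basis of $R$. Put
$$R^*=\Hom(R,\Z),\qquad K=\{\phi\in R^*:\phi(eR)=0\}.$$

\begin{lemma}\label{rank}
If a direct summand $H$ of $R^*$ has rank $\binom{2n}{n}$ and is contained in $K$, then $H=K$.
\end{lemma}

\begin{proof}
Make $\C[x_i]/(x_i^2)$ into the two-dimensional representation of $\mathfrak{sl}_2$, with $1$ and $x_i$ of weights $-1$ and $1$, and with multiplication by $(-1)^ix_i$ as raising operator. The tensor product of these is $R\otimes\C$, and its raising operator is multiplication by $e$. All its weights are even. Hence each irreducible summand contributes one dimension to the cokernel of $e$ and one dimension to the zero weight space. That space has basis the $x_U$ with $|U|=n$, so $K$ has rank $\binom{2n}{n}$. Now $K/H$ has rank zero and lies in the torsion-free group $R^*/H$, so it is zero.
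\end{proof}

\section{The skein module of the solid torus}\label{skein}

\subsection{Finding generators}

A marked matching $M$ stands for the surface $S^1\times M$, a union of $n$ annuli with the same dots as the corresponding arcs.

We use two classical facts from three-manifold topology \cite{Ha}. By Alexander's theorem, a smooth sphere in a ball bounds a ball; consequently a system of disjoint, properly embedded disks in a ball is determined up to isotopy rel boundary by its boundary. By the loop theorem, a two-sided surface with a component that is not $\pi_1$-injective has a compressing disk whose boundary is essential in the surface.

\begin{lemma}\label{span}
The marked matchings span $\BN_n$.
\end{lemma}

\begin{proof}
First, a closed marked surface inside a ball that misses the rest of the surface can be erased at the cost of an integer factor. Indeed, as long as some component has positive genus, the loop theorem gives an essential compression in the ball, and (NC) lowers the sum of the squares of the genera. Once only spheres remain, (S) and (TD) remove them, innermost first.

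Now let $S$ be any generator, transverse to a meridian disk $D_0=\{*\}\times D$. Then $S\cap D_0$ consists of a crossingless matching $a$ and some circles. Applying (NC) to the circles, innermost first, we may assume there are none. After an isotopy, $S$ agrees with $S^1\times a$ outside a ball $Q$, the complement of an open regular neighborhood of $\partial V\cup D_0$. The surface $S^1\times a$ meets $Q$ in $n$ disks.

A sphere just inside $Q$ and parallel to $\partial Q$ meets $S$ in $n$ circles. Apply (NC) to these along disks in the sphere, again innermost first. In each resulting term, the part inside the sphere is closed and can be erased. The rest of the surface meets $Q$ in $n$ disks with the same boundary as $(S^1\times a)\cap Q$, so it is isotopic to $S^1\times a$ with some dots. By (TD) it is zero or a marked matching.
\end{proof}

Suppose that a matching $b$ has an arc $(j,k)$ directly below an arc $(i,l)$, with no arc separating them. Replacing these two arcs by $(i,j)$ and $(k,l)$ gives a crossingless matching $a$. Fix a marking of the other $n-2$ arcs. We show only the two arcs that change, and indicate a dot by a superscript.

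\begin{lemma}\label{rel}
Russell's Type I and Type II relations hold in $\BN_n$:
\begin{align}
(i,l)\,(j,k)^\bullet+(i,l)^\bullet\,(j,k)&=(i,j)^\bullet\,(k,l)+(i,j)\,(k,l)^\bullet,\label{I}\\
(i,l)^\bullet\,(j,k)^\bullet&=(i,j)^\bullet\,(k,l)^\bullet.\label{II}
\end{align}
\end{lemma}

\begin{proof}
Draw $a$ and $b$ so that they agree away from a square $P\subset D$, with $a$ running along one pair of opposite sides and $b$ along the other. Divide $S^1$ into two intervals $J$ and $J'$, and smooth the corners of
$$T=(J\times a)\cup(J'\times b)\cup(\partial J\times P).$$
This surface is $S^1\times b$ with two of its annuli joined by a tube around $J\times P$; in particular it is orientable. It is also $S^1\times a$ with two of its annuli joined by a tube around $J'\times P$. Applying (NC) to one tube or the other gives the two sides of \eqref{I}. Doing the same with a dot on the tubed component, and using (TD), gives \eqref{II}.
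\end{proof}

\begin{lemma}\label{straight}
Relations \eqref{I} and \eqref{II} express every marked matching as an integer combination of standard matchings.
\end{lemma}

\begin{proof}
Give an arc $(i,j)$ weight $j-i$ if it is dotted and $2(j-i)$ if it is not, and induct on the total weight. A nonstandard matching has a dotted arc $(j,k)$ directly below some arc $(i,l)$. It is then the first term of \eqref{I} or of \eqref{II}. Since $k-j$ and $(j-i)+(l-k)$ are both less than $l-i$, every other term of that relation has smaller weight.
\end{proof}

\subsection{Evaluating surfaces}

Let $\epsilon:\Z[x]/(x^2)\to\Z$ be the linear map with $\epsilon(1)=0$ and $\epsilon(x)=1$. The usual TQFT evaluation of an abstract closed marked surface $\Sigma$ is
$$\ev(\Sigma)=\prod\epsilon\big((2x)^gx^d\big),$$
with one factor for each component, $g$ being its genus and $d$ its number of dots. This clearly respects (S) and (TD). It respects (NC) on a nonseparating circle, because both new terms trade a handle for a dot. It respects (NC) on a separating circle, because
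$$\epsilon(uv)=\epsilon(xu)\epsilon(v)+\epsilon(u)\epsilon(xv),$$
as one checks for $u,v\in\{1,x\}$.

For a marked surface $S$ with boundary $c_{2n}$ and a set of nodes $U$, form an abstract closed surface $S_U$ by capping every boundary circle with a disk and dotting the caps indexed by $U$. Since $\ev$ respects the relations, we obtain a homomorphism
$$\Phi:\BN_n\to R^*,\qquad \Phi(S)(x_U)=\ev(S_U).$$
For a marked matching $M$, the surface $M_U$ has one sphere for each arc. Therefore
\begin{equation}\label{value}
\Phi(M)(x_U)=\begin{cases}1&\text{if $U$ consists of exactly one endpoint of each undotted arc,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{skeinK}
The standard matchings form a basis of $\BN_n$, and $\Phi$ is an isomorphism from $\BN_n$ onto $K$.
\end{theorem}

\begin{proof}
Let $M$ and $M'$ be standard, and suppose $\Phi(M)(x_{\ell(M')})\neq0$. By \eqref{value}, $\ell(M')$ is obtained from $\ell(M)$ by replacing some left endpoints with the corresponding right endpoints. So either $\ell(M')$ has a larger sum than $\ell(M)$, or the two sets are equal and $M'=M$ by Lemma \ref{count}. Thus, if we order the standard matchings by the sum of $\ell(M)$, the square matrix $\big(\Phi(M)(x_{\ell(M')})\big)$ is triangular with $1$'s on the diagonal.

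Let $G$ be the free abelian group on the standard matchings. We have shown that the composite
$$G\longrightarrow\BN_n\xrightarrow{\ \Phi\ }R^*\longrightarrow G$$
is an isomorphism, where the last map records the values on the monomials $x_{\ell(M')}$. The first map is onto by Lemmas \ref{span} and \ref{straight}, so it is an isomorphism. Hence $\Phi$ is injective and its image is a direct summand of $R^*$, of rank $\binom{2n}{n}$ by Lemma \ref{count}.

If $(i,j)$ is an arc of $M$, then $\Phi(M)(x_ix_U)=\Phi(M)(x_jx_U)$, since both sides evaluate $M_U$ with one more dot on the sphere of that arc. As $i$ and $j$ have opposite parity, summing over the arcs gives $\Phi(M)(ex_U)=0$. So the image lies in $K$, and it equals $K$ by Lemma \ref{rank}.
\end{proof}

\section{The variety $Y$}\label{space}

\subsection{Construction}

Let $E$ be the complex vector space with basis $v_1,\ldots,v_{4n}$, and let $F_j$ be the span of $v_1,\ldots,v_j$. Define $z:E\to E$ by $zv_1=zv_2=0$ and $zv_j=v_{j-2}$ for $j>2$. Following \cite{CK}, for $0\le m\le 2n$ let
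$$Y_m=\{0=L_0\subset L_1\subset\cdots\subset L_m\subset E\ :\ \dim L_i=i,\ \ zL_i\subset L_{i-1}\},$$
and put $Y=Y_{2n}$. These are projective varieties. We also write $L_i$ for the tautological vector bundles on them.

On $F_{2n}$, the map $z$ is nilpotent with two Jordan blocks of size $n$. A complete flag in $F_{2n}$ is fixed by $z$ exactly when $zL_i\subset L_{i-1}$ for all $i$. So the $(n,n)$ Springer variety is
$$X=\{L_\bullet\in Y: L_{2n}=F_{2n}\}.$$

Recall the projective bundle formula \cite{Hu}: if $W$ is a complex bundle of rank two over $Z$ and $\xi$ is the first Chern class of the tautological line on $\mathbb P(W)$, then
$$H^*(\mathbb P(W))=H^*(Z)[\xi]/\big(\xi^2-c_1(W)\xi+c_2(W)\big).$$

\begin{lemma}\label{ring}
Setting $x_i=(-1)^ic_1(L_i/L_{i-1})$ identifies $H^*(Y)$ with $R$. The class $e$ restricts to zero on $X$.
\end{lemma}

\begin{proof}
For $m<2n$ we have $L_m\subset\ker z^m=F_{2m}\subset zE$. This gives an exact sequence of bundles on $Y_m$,
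$$0\to\ker z\to z^{-1}L_m\xrightarrow{\ z\ }L_m\to0,$$
in which $\ker z$ is trivial of rank two. So $z^{-1}L_m$ and its subbundle $L_m$ have the same total Chern class, and the rank two bundle $W_m=z^{-1}L_m/L_m$ has total Chern class $1$. Since $Y_{m+1}=\mathbb P(W_m)$ with tautological line $L_{m+1}/L_m$, we get $H^*(Y_{m+1})=H^*(Y_m)[x_{m+1}]/(x_{m+1}^2)$. The first claim follows by induction. For the second, $e=c_1(L_{2n})$ and $L_{2n}$ is trivial on $X$.
\end{proof}

\subsection{Cells and the inclusion of $X$}

A \emph{paving} of a complex projective variety, possibly reducible, is an ordered partition into finitely many cells, each isomorphic to an affine space, such that the union of every initial segment of cells is closed. The classes of the closures of the cells then form a basis of the homology \cite[Appendix B]{F}.

\begin{lemma}\label{pave}
The variety $Y$ has a paving in which $X$ is the union of the first $\binom{2n}{n}$ cells.
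\end{lemma}

\begin{proof}
The \emph{pivot} of a nonzero vector of $E$ is the least $j$ such that the vector lies in $F_j$. The set $\piv(L)$ of pivots of the vectors in a subspace $L$ has $\dim L$ elements. The \emph{type} of a point of $Y_m$ is the sequence $(p_1,\ldots,p_m)$ defined by $\piv(L_i)=\{p_1,\ldots,p_i\}$. We claim that the types which occur are exactly the shuffles of an initial segment of $1,3,5,\ldots$ with an initial segment of $2,4,6,\ldots$, and that the points of each type form an affine space. This is clear for the point $Y_0$.

Let $m<2n$, and let $C\subset Y_m$ be the set of points of one type, with $r$ odd and $s$ even entries. The map $z$ has kernel $F_2$ and lowers all pivots greater than $2$ by $2$. Since $L_m\subset zE$, on $C$ we have
$$\piv(z^{-1}L_m)=\{1,2\}\cup\big(\piv(L_m)+2\big)=\piv(L_m)\cup\{2r+1,\,2s+2\}.$$
Call the two new pivots $p<q$, and let $u$ and $w$ be the vectors with these pivots in the reduced echelon basis of $z^{-1}L_m$. They are regular functions on $C$, because the pivots are constant there, and they give a basis of $z^{-1}L_m/L_m$. So the choices for $L_{m+1}$ are
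$$L_m+\C u,\ \text{ with }p_{m+1}=p,\qquad\text{and}\qquad L_m+\C(w+tu)\ \ (t\in\C),\ \text{ with }p_{m+1}=q.$$
The two sets over $C$ are isomorphic to $C$ and $C\times\C$. This proves the claim by induction.

It remains to order the cells of $Y$. The numbers
$$\sigma_i=p_1+\cdots+p_i=\sum_{j=0}^{4n}\big(i-\dim(L_i\cap F_j)\big)$$
determine the type. None of them can increase on passing from a cell to its closure, since dimensions of intersections can only jump up. Ordering the cells lexicographically by $(\sigma_{2n},\ldots,\sigma_1)$ therefore gives a paving. A point lies in $X$ exactly when $\piv(L_{2n})=\{1,\ldots,2n\}$, that is, when $\sigma_{2n}$ is as small as possible. So the cells of $X$ come first. Their types are the $\binom{2n}{n}$ shuffles of $1,3,\ldots,2n-1$ with $2,4,\ldots,2n$.
\end{proof}

\section{Comparing $\BN_n$ with $H_*(X)$}\label{isom}

\subsection{The isomorphism}

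Let $\iota:X\to Y$ be the inclusion. By Lemma \ref{pave}, $H_*(Y)$ is free of finite rank, so by Lemma \ref{ring} the pairing with cohomology identifies it with $R^*$. Lemma \ref{pave} also shows that $\iota_*$ carries a basis of $H_*(X)$ to part of a basis of $H_*(Y)$. Thus $\iota_*$ is injective, and its image is a direct summand of rank $\binom{2n}{n}$. This image lies in $K$, since $\iota^*e=0$ gives
$$\langle ef,\iota_*\alpha\rangle=\langle\iota^*e\cdot\iota^*f,\alpha\rangle=0\qquad\text{for all }f\in R,\ \alpha\in H_*(X).$$
By Lemma \ref{rank}, the image equals $K$. Together with Theorem \ref{skeinK}, we now have isomorphisms
$$\BN_n\xrightarrow{\ \Phi\ }K\xleftarrow{\ \iota_*\ }H_*(X).$$
Setting $\Theta=\iota_*^{-1}\circ\Phi$, we have proved Russell's theorem in the following form.

\begin{maintheorem}
The Bar-Natan skein module $\BN(V,c_{2n},\Z)$ is isomorphic to the total integral homology of the $(n,n)$ Springer variety $X$. More precisely, there is a unique isomorphism $\Theta:\BN_n\to H_*(X)$ such that
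$$\langle\iota^*x_U,\Theta(S)\rangle=\ev(S_U)$$
for every marked surface $S$ with boundary $c_{2n}$ and every $U\subseteq\{1,\ldots,2n\}$.
\end{maintheorem}

\subsection{On degrees}

A marked matching $M$ with $d$ dots has degree $2d$. By \eqref{value}, $\Phi(M)$ vanishes on $x_U$ unless $|U|=n-d$. Hence $\Theta$ maps the degree $2d$ part of $\BN_n$ isomorphically onto $H_{2n-2d}(X)$. This is the reversal of degrees found in \cite[Section 5.3]{R}.

The correspondence on generators also has the same form as Russell's. She sends $M$ to a cycle in $\widetilde S\subset(S^2)^{2n}$, the product of a diagonal sphere for each undotted arc and a point for each dotted arc. If $x_i$ is read as the generator of $H^2$ of the $i$th sphere, the value of $x_U$ on that cycle is exactly \eqref{value}.

\section{Relations and comultiplication}\label{alg}

The other two theorems of \cite{R} on the skein module were not needed above. Both now follow quickly.

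\begin{cor}
Every relation among marked matchings in $\BN_n$ is a linear combination of relations of Types I and II.
\end{cor}

\begin{proof}
By Lemma \ref{straight}, any relation can be reduced by \eqref{I} and \eqref{II} to a relation among standard matchings. The latter is trivial by Theorem \ref{skeinK}.
\end{proof}

For a crossingless matching $a$ and a set $\beta$ of its arcs, let $a[\beta]$ be the marking of $a$ whose undotted arcs are those in $\beta$.

\begin{cor}
The formula
$$\Delta(a[\beta])=\sum_{\gamma\subseteq\beta}a[\gamma]\otimes a[\beta\setminus\gamma]$$
defines a comultiplication on $\BN_n$. Under $\Theta$, it is the comultiplication induced by the diagonal of $X$.
\end{cor}

\begin{proof}
Since $H_*(X)$ is free, the diagonal induces a comultiplication on it, dual to the cup product. Transport this to $\BN_n$. Then $(\Phi\otimes\Phi)\Delta(a[\beta])$ takes the value $\Phi(a[\beta])(x_Ux_{U'})$ on $x_U\otimes x_{U'}$. By \eqref{value}, this value is $1$ if, for some $\gamma\subseteq\beta$, the set $U$ consists of one endpoint of each arc in $\gamma$ and $U'$ consists of one endpoint of each arc in $\beta\setminus\gamma$. Otherwise it is $0$. Such a $\gamma$ is unique, so the stated sum has the same values. Finally, $\Phi\otimes\Phi$ is injective because $\Phi$ is a split injection.
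\end{proof}

\end{document}
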